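\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hz}{\mathrm{HZ}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Hofer--Zehnder capacity of twisted tangent bundles over closed surfaces via the coarea formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a simpler proof of Bimmermann's formula for the Hofer--Zehnder capacity of magnetically twisted disc bundles over closed surfaces of constant curvature. Earlier proofs take the upper bound from theorems of Hofer--Viterbo and Lu, which rest on moduli spaces of the Cauchy--Riemann equation with a Hamiltonian term. We replace these theorems by an elementary estimate: we slice one ordinary holomorphic curve along the energy levels and apply the coarea formula. The only non-elementary input is the classical existence of holomorphic spheres in ruled surfaces.
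\end{abstract}

\section{Introduction and main results}

A symplectic capacity is a measure of size that, unlike volume, detects Gromov's non-squeezing phenomenon \cite{Gr85}. The capacity introduced by Hofer and Zehnder \cite{HZ94} is defined in terms of periodic orbits.

\begin{Definition}
Let $(M,\omega)$ be a symplectic manifold without boundary. We write $\HH(M)$ for the set of smooth functions $H:M\to[0,\infty)$ that vanish on a non-empty open set and are equal to $\max H$ outside a compact set. The vector field $X_H$ is given by $\omega(X_H,\cdot)=-\dd H$. An orbit $\R/T\Z\to M$ of $X_H$ is called fast if it is non-constant and $0<T\leq 1$, where $T$ need not be the minimal period. We set
\begin{align*}
c_{\hz}(M,\omega)&:=\sup\{\max H\mid H\in\HH(M)\text{ has no fast orbit}\},\\
c^0_{\hz}(M,\omega)&:=\sup\{\max H\mid H\in\HH(M)\text{ has no contractible fast orbit}\}.
\end{align*}
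\end{Definition}

\noindent
Clearly $c_{\hz}\leq c^0_{\hz}$. Now let $(\Sigma,g)$ be a closed connected oriented surface of constant curvature $\kappa$ with area form $\sigma$. Let $\pi:T\Sigma\to\Sigma$ be the projection and $\alpha$ the canonical one-form, transported to $T\Sigma$ by the metric. A constant magnetic field of strength $s\in\R$ is described by the symplectic form $\omega_s:=\dd\alpha-s\pi^*\sigma$. We consider it on the disc bundle $D_\lambda\Sigma:=\{(x,v)\in T\Sigma\mid |v|<\lambda\}$, where $\lambda>0$. Our aim is a new proof of the main theorem of \cite{Bim20}.

\begin{Theorem}[Bimmermann]\label{main}
If $s^2+\kappa\lambda^2>0$, then
$$
c_{\hz}(D_\lambda\Sigma,\omega_s)=c^0_{\hz}(D_\lambda\Sigma,\omega_s)=c(s):=\frac{2\pi\lambda^2}{|s|+\sqrt{s^2+\kappa\lambda^2}}.
$$
\end{Theorem}

\noindent
The number $c(s)$ equals $\frac{2\pi}{\kappa}\big(\sqrt{s^2+\kappa\lambda^2}-|s|\big)$ if $\kappa\neq0$ and $\pi\lambda^2/|s|$ if $\kappa=0$. The lower bound is easy, because a reparametrization of the magnetic flow is a circle action. For the upper bound we proceed in three steps, which are the same for all signs of $\kappa$.

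\smallskip\noindent
\textit{1. Compactification:} A symplectic cut turns a slightly smaller disc bundle into a ruled surface with fibers of area $a<c(s)$. For any compatible almost complex structure, a holomorphic curve of area $a$ then connects the minimum of a given $H\in\HH(D_\lambda\Sigma)$ to its maximum.

\noindent
\textit{2. Stretching:} We pick an almost complex structure in whose metric $X_H$ has a small length $\eps$. Let $A(e)$ be the area of the part of the curve in $\{H\leq e\}$. Where $A'(e)\leq1$, the coarea formula shows that the slice of the curve at height $e$ consists of loops that stay close to flow lines of time length at most one.

\noindent
\textit{3. Filling:} In the absence of contractible fast orbits such loops bound tiny discs, which forces $A(e)$ to be very close to a discrete set. This can happen only for a set of energies of measure $O(\eps)$. At all other energies $A'>1$, and so $\max H\leq a$.

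\begin{Remark}
The proof in \cite{Bim20} computes an explicit symplectomorphism, following Benedetti--Ritter \cite{BR20}, compactifies, determines a Gromov--Witten invariant and applies Lu's theorem \cite[Thm.~1.10]{Lu06}. The shortest proof we know of is the later one in \cite{Bim23b}. It assumes $s\neq0$, uses a symplectic cut and takes the Gromov--Witten invariant from \cite{McD09}, but it also concludes with Lu's theorem. The case $s=0$ is treated in \cite{Bim23a} with the theorem of Hofer--Viterbo \cite{HV92}. For the torus the value already follows from \cite{Gb96} and \cite{FHV90}.

In these proofs the passage from holomorphic spheres to periodic orbits is quoted, and it is the hard part. Lu's theorem builds on \cite{HV92} and on the work of Liu--Tian \cite{LT00}, and needs circle-equivariant virtual cycles for a perturbed Cauchy--Riemann equation. Here this passage is proved in full in Section~\ref{sec3}, using only calculus. We quote only the symplectic cut and the existence theorem of Gromov and McDuff (Theorem~\ref{spheres}), which says nothing about dynamics. Some input of this depth has to be expected, since the case $\kappa=0$ of Theorem~\ref{main} implies non-squeezing in dimension four.
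\end{Remark}

\begin{Remark}
The circle action, the lower bound, the idea of sending a magnetic circle to its center and the use of a cut all come from \cite{Bim20,Bim23b}. We use no result of these papers. Stretching an almost complex structure along a continuum of energy levels is an idea of Fish and Hofer \cite{FH20}. They combine it with their theory of feral curves to find periodic orbits on almost every level; their main theorem does not bound periods or capacities. Controlling periods by the derivative of a monotone function of the energy goes back to Struwe \cite{St90}, and our differential inequality is modeled on the usual proof of the monotonicity lemma for minimal surfaces. What we add is the quantitative argument of Section~\ref{sec3}, which yields the sharp bound without taking a limit of curves. Unlike Lu's theorem it requires the group of symplectic periods to be discrete, which is automatic for $D_\lambda\Sigma$.
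\end{Remark}

\noindent
\textbf{Structure of the paper.}\\
Section~\ref{sec2} describes the magnetic flow. Section~\ref{sec3} contains the area estimate, in any dimension. Theorem~\ref{main} is deduced in Section~\ref{sec4}.

\section{Twisted tangent bundles}\label{sec2}

Reversing the orientation of $\Sigma$ replaces $s$ by $-s$, so we assume $s\geq0$ from now on. Let $\iota$ be the rotation by $90^\circ$ in $T\Sigma$, so that $\sigma=g(\iota\,\cdot,\cdot)$. Splitting vectors tangent to $T\Sigma$ into horizontal and vertical parts, we have
$$
\omega_s\big((\xi_1,\eta_1),(\xi_2,\eta_2)\big)=g(\eta_1,\xi_2)-g(\eta_2,\xi_1)-s\,g(\iota\xi_1,\xi_2).
$$
Hence $E=\frac12|v|^2$ has the Hamiltonian vector field $X_E=(v,s\iota v)$, whose orbits are the solutions of
\begin{equation}\label{lorentz}
\dot x=v,\qquad \nabla_t v=s\,\iota v.
\end{equation}
On $D_\lambda\Sigma$ we put
$$
\nu:=\sqrt{s^2+\kappa|v|^2},\qquad h:=\frac{2\pi|v|^2}{s+\nu},\qquad\text{so that}\qquad \dd h=\frac{2\pi}{\nu}\,\dd E.
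$$
The function $h$ increases from $0$ to $c(s)$ as $|v|$ runs from $0$ to $\lambda$. It is smooth if $s>0$. If $s=0$, it equals $2\pi|v|/\sqrt\kappa$ and is smooth away from the zero section. We parametrize the orbits of $h$ by their centers.

\begin{Lemma}\label{center}
For $s>0$ there are $\rho_0>0$ and a diffeomorphism $\Psi:D_{\rho_0}\Sigma\to D_\lambda\Sigma$ such that $h(\Psi(o,w))$ is an increasing function of $|w|$ alone and the following holds.
\begin{itemize}
\item[(i)] The flow of $h$ is $\Psi(o,w)\mapsto\Psi(o,e^{2\pi t\iota}w)$.
\item[(ii)] For every $o\in\Sigma$ the disc $\Delta_o:=\{\Psi(o,w)\mid |w|<\rho_0\}$ is symplectic, and $\Delta_o\cap\{h<a\}$ has area $a$ for $0<a<c(s)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\sn$ be the solution of $y''+\kappa y=0$ with $y(0)=0$, $y'(0)=1$, and let $\cs:=\sn'$. Then $\cs^2+\kappa\sn^2=1$. On the largest interval around $0$ on which $\cs>0$, the odd function $r(\rho):=s\sn\rho/\cs\rho$ satisfies
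$$
r'=\frac{s}{\cs^2}>0,\qquad \sqrt{s^2+\kappa r^2}=\frac{s}{\cs},
$$
and it attains every value $r$ with $s^2+\kappa r^2>0$. Define $\rho_0$ by $r(\rho_0)=\lambda$ and set
$$
\Psi(o,w):=\Big(x,\frac{r(|w|)}{|w|}\,\iota w'\Big),
$$
where $(x,w')$ is the image of $(o,w)$ under the time-one geodesic flow. This is the composition of the geodesic flow with a fiberwise diffeomorphism $D_{\rho_0}\Sigma\to D_\lambda\Sigma$, and $|v|=r(|w|)$ at the image point.

Let $|w|=\rho>0$. The circle $\vartheta\mapsto\exp_o(e^{\vartheta\iota}w)$ has velocity $\frac{\sn\rho}{\rho}\iota w'$ and geodesic curvature $\cs\rho/\sn\rho=s/r(\rho)$. If we traverse it with angular speed $\dot\vartheta=s/\cs\rho=\nu$, its velocity becomes $\frac{r(\rho)}{\rho}\iota w'$ and it solves \eqref{lorentz}. Since $X_h=\frac{2\pi}{\nu}X_E$, this proves (i).

In polar coordinates $(\rho,\vartheta)$ on $\Delta_o$ we thus have $X_h=2\pi\partial_\vartheta$, and therefore
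$$
\omega_s|_{\Delta_o}=\frac{1}{2\pi}\,\dd h\wedge\dd\vartheta=\frac{s\sn\rho}{\rho\cs^2\rho}\;\rho\,\dd\rho\wedge\dd\vartheta.
$$
The last expression is an area form, also at $\rho=0$, and the middle one gives the area in (ii).
\end{proof}

\section{Hofer--Zehnder capacity via the coarea formula}\label{sec3}

\subsection{Holomorphic spheres and slow energies}

Let $J$ be a compatible almost complex structure on a closed symplectic manifold $(W,\omega)$. By a \emph{cusp curve} we mean a $J$-holomorphic map $u:S\to W$ with connected image, where $S$ is a disjoint union of finitely many Riemann spheres. Its area is $\int_Su^*\omega$. The following result is classical \cite{Gr85,McD90}.

\begin{Theorem}[Gromov, McDuff]\label{spheres}
Let $(W,\omega)$ be a closed connected symplectic four-manifold and $F\subset W$ a symplectically embedded sphere with $[F]\cdot[F]=0$. For every compatible $J$ and every $p\in W$ there is a $J$-holomorphic cusp curve in the class $[F]$ through $p$.
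\end{Theorem}

\noindent
For a textbook account see \cite[Thm.~D, Chs.~6 and~7]{Wdl18}. One passes from generic to arbitrary $J$ by Gromov compactness.

\begin{Definition}
Let $H\in\HH(M)$. A compact set $I\subset(0,\max H)$ is called slow if it consists of regular values of $H$ and $H^{-1}(I)$ contains no fast orbit that is contractible in $M$.
\end{Definition}

\noindent
Write $|I|$ for the Lebesgue measure of $I$. If $H$ has no contractible fast orbit, then by Sard's theorem it has slow sets of measure arbitrarily close to $\max H$. A bound on the measure of all slow sets is therefore a bound on $c^0_{\hz}$.

\begin{Proposition}\label{area}
Let $M$ be a connected open subset of a closed symplectic manifold $(W,\omega)$ and let $a>0$. Assume that
\begin{itemize}
\item[(a)] the map $\pi_1(M)\to\pi_1(W)$ is injective and $\Gamma:=\omega(H_2(M;\Z))\subset\R$ is discrete;
\item[(b)] for every compatible $J$ and every $p\in M$ some $J$-holomorphic cusp curve of area at most $a$ passes through $p$ and meets $W\setminus M$.
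\end{itemize}
Then $|I|\leq a$ for every slow set $I$ of every $H\in\HH(M)$. In particular $c^0_{\hz}(M,\omega)\leq a$.
\end{Proposition}

\noindent
For the rest of this section we fix $H$ and $I$. We extend $H$ to $W$ by the constant $m:=\max H$, denote its flow by $\phi^t$, and put $N:=H^{-1}(I)$. This is a compact subset of $M$ on which $X_H\neq0$. We also fix a compatible $J$, with metric $\omega(\cdot,J\cdot)$ and norm $|\cdot|$. Where $X_H\neq0$, let $\xi$ be the orthogonal complement of $\mathrm{span}(X_H,JX_H)$. A vector tangent to a regular level of $H$ splits uniquely as
$$
v=\theta(v)X_H+v^\perp,\qquad v^\perp\in\xi.
$$

\subsection{Filling loops on energy levels}

The absence of fast orbits enters only through the following isoperimetric inequality. Note that its right-hand side involves only the length transverse to the flow.

\begin{Lemma}\label{fill}
There are $\delta,C>0$ with the following property. Let $e\in I$ and let $\gamma:[0,1]\to H^{-1}(e)$ be a smooth loop that is contractible in $M$ and satisfies
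$$
\int_0^1|\theta(\dot\gamma)|\,\dd t\leq1,\qquad b:=\int_0^1|\dot\gamma^\perp|\,\dd t\leq\delta.
$$
Then $\gamma$ bounds a piecewise smooth disc $D$ in $M$ with $\left|\int_D\omega\right|\leq Cb^2$.
\end{Lemma}

\begin{proof}
We first undo the motion along the flow. Put
$$
\tau(t):=\int_0^t\theta(\dot\gamma),\qquad T:=\tau(1),\qquad x:=\gamma(0),\qquad \beta(t):=\phi^{-\tau(t)}(\gamma(t)).
$$
Then $\dot\beta=\dd\phi^{-\tau}(\dot\gamma^\perp)$ and $|\tau|\leq1$. Hence $\beta$ is a path from $x$ to $\phi^{-T}(x)$ of length at most $C_1b$, where $C_1$ bounds $\dd\phi^t$ on $N$ for $|t|\leq1$. Let $\hat\gamma$ be the loop that follows $\beta$ and then flows for time $T$ back to $x$. The square
$$
[0,1]^2\to H^{-1}(e),\qquad(\zeta,t)\mapsto\phi^{-\zeta\tau(t)}(\gamma(t))
$$
gives a homotopy between $\gamma$ and $\hat\gamma$. The pullback of $\omega$ to the square vanishes, because the $\zeta$-derivative is a multiple of $X_H$ and the $t$-derivative lies in $\ker\dd H$. So it suffices to fill $\hat\gamma$.

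We claim that there are $\delta,C_2>0$ such that $b\leq\delta$ implies $|T|\leq C_2b$. If not, there are loops $\gamma_n$, contractible and with $\int|\theta(\dot\gamma_n)|\leq1$, for which $b_n\to0$ and $|T_n|>nb_n$. Passing to a subsequence, we have $x_n\to x_*\in N$ and $T_n\to T_*\in[-1,1]$. If $T_*=0$, then
$$
|X_H(x_*)|=\lim_{n\to\infty}\frac{\dist(x_n,\phi^{-T_n}(x_n))}{|T_n|}\leq\lim_{n\to\infty}\frac{C_1}{n}=0,
$$
which is impossible on $N$. So $T_*\neq0$. The paths $\beta_n$ shrink to $x_*$, hence $\phi^{T_*}(x_*)=x_*$. Up to parametrization and direction, the loops $\hat\gamma_n$ converge uniformly to the $|T_*|$-periodic orbit through $x_*$. This orbit is then fast and contractible in $M$, although $I$ is slow. The claim follows.

Thus $\hat\gamma$ has length at most $C_3b$, where $C_3:=C_1+C_2\max|X_H|$. After decreasing $\delta$, it lies in a small geodesic ball around $x$ that is contained in $M$. The geodesic cone over $\hat\gamma$ with vertex $x$ is a disc whose area is at most a uniform constant times $(C_3b)^2$.
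\end{proof}

\subsection{The area estimate}

\begin{proof}[Proof of Proposition~\ref{area}]
Let $0<\eps\leq\delta$. Choose a smooth function $\chi:W\to(0,\infty)$ that equals $\eps/|X_H|$ on $N$ and equals $1$ near the critical points of $H$. Define $J_\eps:=J$ where $\chi=1$, and elsewhere
$$
J_\eps X_H:=\chi^2JX_H,\qquad J_\eps(JX_H):=-\chi^{-2}X_H,\qquad J_\eps|_\xi:=J|_\xi.
$$
This is a compatible almost complex structure. Its metric arises from the old one by multiplying the length of $X_H$ by $\chi$ and that of $JX_H$ by $\chi^{-1}$. On $N$ we therefore have
\begin{equation}\label{metric}
|\dd H|_\eps=|X_H|_\eps=\eps,\qquad |v|_\eps^2=\eps^2\theta(v)^2+|v^\perp|^2\quad\text{for }v\in\ker\dd H.
\end{equation}

By (b) there is a $J_\eps$-holomorphic cusp curve $u:S\to W$ of area at most $a$ that meets both $\{H=0\}$ and $W\setminus M$. Its image is connected, so $f:=H\circ u$ attains every value in $[0,m]$. The set $\RR\subset(0,m)$ of regular values of $f$ is open and has full measure. Consider the non-decreasing function
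$$
A:[0,m]\to[0,a],\qquad A(e):=\int_{\{f\leq e\}}u^*\omega.
$$
Let $e\in\RR$. Near $f^{-1}(e)$ the complex linear map $\dd u$ is non-zero. So $u$ is an immersion there, and $u^*\omega$ is the area form of the metric induced by $|\cdot|_\eps$. By the coarea formula, $A$ is smooth on $\RR$ and
\begin{equation}\label{coarea}
A'(e)=\int_{f^{-1}(e)}\frac{\dd\ell_\eps}{|\dd f|_\eps}>0.
\end{equation}
Since $\RR$ is dense, $A$ is strictly increasing.

Now suppose that $e\in I\cap\RR$ and $A'(e)\leq1$. Let $\gamma_1,\dots,\gamma_k$ be the loops obtained by restricting $u$ to the boundary circles of $\{f\leq e\}$. They are contractible in $W$, as $S$ consists of spheres, and hence in $M$ by (a). Along $f^{-1}(e)$ we have $|\dd f|_\eps\leq|\dd H|_\eps=\eps$. By \eqref{coarea} the loops have total $|\cdot|_\eps$-length at most $\eps A'(e)$, and \eqref{metric} yields
$$
\sum_j\int|\theta(\dot\gamma_j)|\leq A'(e)\leq1,\qquad \sum_j\int|\dot\gamma_j^\perp|\leq\eps A'(e)\leq\delta.
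$$
By Lemma~\ref{fill} the $\gamma_j$ bound discs in $M$ whose symplectic areas add up to at most $C\eps^2A'(e)^2$ in absolute value. The map $u$ sends $\{f\leq e\}$ into $M$, because $e<m$. Capping it off with these discs gives an integral cycle in $M$, whose symplectic area lies in $\Gamma$. Consequently
$$
\dist(A(e),\Gamma)\leq C\eps^2A'(e)^2.
$$

Whether or not $A'(e)\leq1$, we conclude that every $e\in I\cap\RR$ satisfies
$$
\frac{1}{A'(e)}\leq1+\eps\sqrt{\frac{C}{\dist(A(e),\Gamma)}},
$$
where the right-hand side is infinite if $A(e)\in\Gamma$. The function $A$ maps $\RR$ diffeomorphically onto an open subset of $[0,a]$, so the substitution $y=A(e)$ gives
$$
|I|=\int_{A(I\cap\RR)}\frac{\dd y}{A'(A^{-1}(y))}\leq a+\eps\sqrt C\int_0^a\frac{\dd y}{\sqrt{\dist(y,\Gamma)}}.
$$
The last integral is finite because $\Gamma$ is discrete, and neither it nor $C$ depends on $\eps$. Letting $\eps\to0$ we obtain $|I|\leq a$.
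\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Recall that we may assume $s\geq0$. It suffices to show $c_{\hz}\geq c(s)$ and $c^0_{\hz}\leq c(s)$.

\subsection{Lower bound}

Away from the zero section every orbit of $h$ has minimal period one. For $s>0$ this is Lemma~\ref{center}(i). For $s=0$ the surface is a round sphere, and the orbits are great circles traversed with speed $2\pi/\sqrt\kappa$. Given $0<m<c(s)$, choose a smooth function $\psi:[0,c(s)]\to[0,m]$ with $0\leq\psi'<1$ that equals $0$ near $0$ and equals $m$ near $c(s)$. Then $\psi\circ h\in\HH(D_\lambda\Sigma)$, and its non-constant orbits have minimal period $1/\psi'(h)>1$. Hence $c_{\hz}(D_\lambda\Sigma,\omega_s)\geq c(s)$.

\subsection{Upper bound}

Let $H\in\HH(D_\lambda\Sigma)$ and let $I$ be a slow set of $H$. We have to show that $|I|\leq c(s)$. We first treat the case $s>0$.

\subsubsection{Compactification}

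Choose $0<a<c(s)$ such that $H$ equals $\max H$ outside a compact subset of $M:=\{h<a\}$. By Lemma~\ref{center}(i), $h$ generates a circle action that is free on $\{h=a\}$. We form the symplectic cut \cite{Ler95}, that is, the reduced space
$$
W:=\{(z,z')\in D_\lambda\Sigma\times\C\mid h(z)+\pi|z'|^2=a\}/S^1.
$$
It is a closed connected symplectic four-manifold, obtained from $\{h\leq a\}$ by collapsing the orbits on the boundary, and it contains $(M,\omega_s)$ as an open subset.

The center map $\Psi(o,w)\mapsto o$ is invariant under the action and descends to a submersion $q:W\to\Sigma$. The fiber $F=q^{-1}(o)$ is the cut of the disc $\Delta_o$. By Lemma~\ref{center}(ii) it is a symplectic sphere of area $a$, and as a fiber it satisfies $[F]\cdot[F]=0$. The set $W\setminus M=\{h=a\}/S^1$ is a section of $q$.

\subsubsection{Application of the area estimate}

The restriction $q|_M$ is a disc bundle and thus a homotopy equivalence. It follows that $\pi_1(M)\to\pi_1(W)$ is injective and that $H_2(M;\Z)\cong\Z$. So $\Gamma$ is cyclic, and assumption (a) of Proposition~\ref{area} holds.

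For every compatible $J$ and every $p\in M$, Theorem~\ref{spheres} provides a cusp curve through $p$ in the class $[F]$. It has area $a$, and it meets the section $W\setminus M$ because their intersection number is $\pm1$. This is assumption (b). Since $I$ is also slow for $H|_M\in\HH(M)$, Proposition~\ref{area} gives $|I|\leq a<c(s)$.

\subsubsection{Vanishing magnetic field}

If $s=0$, then $\kappa>0$ and $D_\lambda\Sigma$ is simply connected. We claim that a set $I$ which is slow with respect to $\omega_0$ is also slow with respect to $\omega_{s'}$ for all small $s'>0$. Otherwise there are $s_n\to0$ and fast orbits of $H$ with respect to $\omega_{s_n}$ in the compact set $H^{-1}(I)$. After iterating them we may assume that their periods lie in $[\frac12,1]$. A subsequence converges to an orbit with respect to $\omega_0$ whose period lies in $[\frac12,1]$. This orbit is non-constant because $\dd H\neq0$ on $H^{-1}(I)$, a contradiction.

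By the case already proved, $|I|\leq c(s')$ for all small $s'>0$. Letting $s'\to0$ gives $|I|\leq c(0)$. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
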